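\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\S}{\mathbb S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Non-existence in the Willmore Plateau--Douglas problem]{Non-existence in the Plateau--Douglas problem for the Willmore energy with pinched planar boundary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the Willmore energy among immersed surfaces of genus $g\ge1$ that span a given planar Jordan curve with free conormal. Pozzetta proved that a circle bounds no minimizer and asked whether it is the only such convex curve. We show that it is not. If the curvature of the curve is sufficiently pinched, the infimum equals that of the circle and is not attained. This holds in genus one, in every sufficiently large genus, and in any genus for which Kusner's conjecture on closed minimizers is true.
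\end{abstract}

\maketitle

\noindent\textbf{MSC Codes (2020):} 49Q10, 53A05, 53A31, 49Q15.

\section{Introduction}

Let $\Si_g$ be the compact oriented surface of genus $g$ with one boundary component. For an immersed surface, $N$ is the unit normal, $co$ the outward conormal, $A$ the second fundamental form, $A^\circ$ its trace-free part and $H=\frac12\operatorname{tr}A$. We identify immersions with their images and count multiplicity in all integrals, including the area $|\Si|$. The Willmore energy of $\Si\subset\R^3$ is $\cW(\Si)=\int_\Si H^2$.

Let $\Ga\subset\{x_3=0\}$ be a smooth Jordan curve with curvature $k$, signed so that $\int_\Ga k=2\pi$. Let $\cF_g(\Ga)$ be the set of smooth immersions $\Si_g\to\R^3$ mapping $\partial\Si_g$ diffeomorphically onto $\Ga$. The \emph{Plateau--Douglas problem for the Willmore energy} asks whether
\begin{equation}\label{pb}
m_g(\Ga):=\inf\{\cW(\Si):\Si\in\cF_g(\Ga)\}
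\end{equation}
is attained. We write $\beta_g$ for the least energy of a closed surface of genus $g$, and $e_g:=\beta_g-4\pi<4\pi$.

Problem \eqref{pb} was introduced by Pozzetta \cite{Po}. He proved that it has no solution when $\Ga$ is a circle and $g\ge1$, and he stated a conditional existence theorem in genus one. He asked whether the circle is the only convex curve without minimizers and, for $g=1$, whether only circles maximize $m_1$ among convex curves. His argument uses the M\"obius transformations that preserve the circle, so it does not apply to other closed curves. Related work treats clamped boundary data \cite{Sc,DPR}, connected varifolds \cite{NP}, boundaries confined to a line \cite{KL}, and M\"obius bands spanning a circle \cite{BeKe}. To our knowledge, non-existence in \eqref{pb} was known for no planar Jordan curve other than the circle.

Our results use a property of closed minimizers. Call a closed embedded minimal surface $M\subset\S^3$ \emph{nondegenerate} if every eigenfunction of $\mathcal L=-\Delta-2-|A|^2$ with eigenvalue in $[-2,0]$ is the normal component of a conformal Killing field. The second variation of the Willmore energy at $M$ is $\frac12\int\psi\,\mathcal L(\mathcal L+2)\psi$ \cite{We}, so this is strong Willmore stability. Consider the condition
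\[
(K_g)\qquad\parbox{0.78\textwidth}{every closed Willmore minimizer of genus $g$ is M\"obius equivalent to a nondegenerate minimal surface in $\S^3$.}
\]
For $g=1$ the minimizer is the Clifford torus \cite{MN}. There the nonpositive eigenvalues of $\mathcal L=-\Delta-4$ are $-4,-2,0$, with multiplicities $1,4,4$, and $(K_1)$ follows. For $g\ge2$, Kusner and Wang \cite{KW} proved that the Lawson surface $\xi_{g,1}$ is strongly Willmore stable. Hence $(K_g)$ follows from Kusner's conjecture \cite{Ku} that $\xi_{g,1}$ is the unique minimizer up to M\"obius transformations. L.~Heller and S.~Heller \cite[Theorem 1.1]{HH} proved that conjecture for all sufficiently large $g$. These two preprints are used only to verify $(K_g)$ for $g\geq2$.

\begin{thm}\label{main}
Let $g=1$, or let $g$ be sufficiently large, or more generally let $g\ge1$ satisfy $(K_g)$. There is $\delta_g>0$ such that, for every smooth planar Jordan curve $\Ga$ with
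\[
\max_\Ga k\le(1+\delta_g)\min_\Ga k,
\]
we have
\[
\cW(\Si)>m_g(\Ga)=m_g(\S^1)\qquad\text{for all }\Si\in\cF_g(\Ga).
\]
In particular problem \eqref{pb} has no solution.
\end{thm}

One ingredient holds for all convex curves, without pinching. Let $\sigma:\R^3\to\S^3$ be the inverse stereographic projection and $o=\sigma(\infty)$.

\begin{thm}\label{local}
Let $M\subset\S^3$ be a nondegenerate minimal surface of positive genus. Let $\Si_n\subset\R^3$ be compact immersed surfaces bounded by smooth convex planar curves $\Ga_n$ with $\dist(0,\Ga_n)\to\infty$. If $\sigma(\Si_n)\to M$ as varifolds and as flat chains mod $2$, then $\cW(\Si_n)>|M|-4\pi$ for all large $n$.
\end{thm}

We add three comments.

\begin{remark}
Every planar curve satisfies $m_g(\Ga)\le m_g(\S^1)$ by Lemma \ref{inf}. For convex curves, competitors with $\cW<4\pi$ are embedded by Remark \ref{emb}. So Theorem \ref{main} answers both questions of \cite{Po} in the negative. The curves without minimizers, and the maximizers of $m_g$, include a $C^2$-neighbourhood of the circle among planar curves, for instance all ellipses of small eccentricity.
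\end{remark}

\begin{remark}
It is stated in \cite{Po} that $m_g(\S^1)=e_g$, which would identify the infimum in Theorem \ref{main}. We use only the inequality $m_g(\S^1)\le e_g$. The proof of the reverse inequality in \cite{Po} passes from conormals converging in $L^2$ to the clamped problem. We could not justify that step, because the cost of closing up a surface is governed by a M\"obius invariant $H^{1/2}$ seminorm of the conormal. Our proof does not depend on the value of $m_g(\S^1)$.
\end{remark}

\begin{remark}
We do not prove non-existence for all convex curves, and $\delta_g$ is not explicit. Under an additional hypothesis, \cite[Theorem 1.2(ii)]{Po} asserts existence for convex curves obtained by cutting off the end of an inverted Clifford torus with a plane. That surface lies in a slab and its end approaches both faces, so no plane cuts off the end. We therefore regard the general convex case as open.
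\end{remark}

\subsection*{Organization}
Section 2 describes minimizing sequences for the circle. After a M\"obius normalization, either their boundary angle has a nonconstant limit, or they converge to a closed minimizer with a vanishing hole. Section 3 proves Theorem \ref{local}, which handles the second case. Section 4 proves a stability estimate in the first case and deduces Theorem \ref{main}. The results (A1)--(A4) quoted along the way are stated in Appendix A.

\section{$\S^1$ boundary datum}

For $\Si\in\cF_g(\Ga)$, let $\theta$ be the angle along $\Ga$ from the enclosed planar region to $\Si$. The quantity
\[
\cE(\Si):=\frac12\int_\Si|A^\circ|^2-4\pi g
\]
is M\"obius invariant, and Gauss--Bonnet gives
\begin{equation}\label{GB}
\cW(\Si)=\cE(\Si)+\int_\Ga k\,(1-\cos\theta).
\end{equation}
Let $\la_g$ be the infimum of $\cE$ among surfaces of genus $g$ bounded by a circle.

We use two further models of the circle, with changes of model that preserve $\theta$. The first is the great circle $\mathcal C=\S^3\cap(\C\times\{0\})$, with inward conormal $(0,e^{i\theta})$. There
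\begin{equation}\label{sph}
\int_\Si(1+H^2)=\cE(\Si)+2\pi .
\end{equation}
The second is the $x_1$-axis $L$ in $\R^3\cup\{\infty\}$, with inward conormal $(0,\cos\theta,\sin\theta)$. Put $\sigma_{p,a}(x)=\sigma((x-p)/a)$, which has area density $4a^2(a^2+|x-p|^2)^{-2}$. By \eqref{sph}, in the line model,
\begin{equation}\label{area}
|\sigma_{q,a}(\Si)|\le\cE(\Si)+2\pi,\qquad |\Si\cap B_a(q)|\le(\cE(\Si)+2\pi)a^2\qquad(q\in L,\ a>0).
\end{equation}
In this model a compactly supported modification changes $\cE$ and $\int H^2$ by the same amount. If $\Si$ is a half-plane outside a compact set, then
\begin{equation}\label{flat}
\cW(\Si)=\cE(\Si),\qquad\int_\Si|A|^2=4\cE(\Si)+8\pi g.
\end{equation}

As in \cite{KL}, the \emph{double} of $\Si$ is its union with its image under the half-turn $R$ about $L$. It is a $C^{1,1}$ immersed surface. Symmetric mollification of the double shows that $W^{2,2}\cap W^{1,\infty}$ immersions with uniformly nondegenerate metric are admissible competitors for $\la_g$. When (A1) is needed for a double, we apply it to such mollifications. The charts of Lemma \ref{chart} pass to the limit, and elsewhere only limits of energies are used.

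\begin{lemma}\label{inf}
We have $\la_0=0$ and $0\le\la_g\le e_g$. Moreover $m_g(\Ga)\le\la_g=m_g(\S^1)$ for every planar $\Ga$.
\end{lemma}

\begin{proof}
After a small perturbation, some boundary point has a single preimage. Send it to $\infty$. The end is then a graph over a half-plane with $|\nabla^ju|\le C|x|^{-j}$. Cutting off $u$ at radius $r$ changes $\cE$ by $O(r^{-2})$. So $\la_g$ is the infimum of $\cW$ among surfaces as in \eqref{flat}, whence $\la_g\ge0=\la_0$. Inverting a closed minimizer at one of its points, flattening its end and cutting along a distant line gives $\la_g\le e_g$.

Take a surface as in \eqref{flat} and shrink it towards $0$. Apply a map $(\varphi(x_1,x_2),x_3)$, where $\varphi$ is a local diffeomorphism taking the half-plane to the region enclosed by $\Ga$ and $D\varphi(0)$ is an isometry. Complete the result with the rest of that region. The energy converges to the original one, so $m_g(\Ga)\le\la_g$. For $\Ga=\S^1$ the reverse inequality follows from \eqref{GB}.
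\end{proof}

In the next two lemmas, $\Si$ has genus $g$, is bounded by $L$, and satisfies $\cE(\Si)\le\Lambda$ for a fixed $\Lambda<4\pi$. Planar discs are denoted by $D_r$.

\begin{lemma}\label{cut}
For each $\eta>0$ there is $\ep>0$ with the following property. If $\int_{\Si\cap(B_{1/\ep}\setminus B_\ep)}|A|^2\le\ep$, then an arc divides $\Si$ into a part inside $B_3$ and a part outside $B_2$. Attaching to each part a graph with $\int|A|^2\le\eta$ gives surfaces $\Si^-$ and $\Si^+$ bounded by $L$, whose genera add up to $g$. The surface $\Si^-$ equals $\Si$ in $B_2$ and is a half-plane outside $B_4$.
\end{lemma}

\begin{proof}
Consider a sequence of such surfaces with $\ep\to0$. By \eqref{area} and (A1), a subsequence converges away from $L$, as varifolds and mod $2$, to a sum of planes and of half-planes bounded by $L$. By \eqref{area} no area concentrates on $L$. The limit has boundary $L$ mod $2$, so the number of half-planes is odd. Under $\sigma_{0,a}$, as $a\to\infty$, a half-plane has area $2\pi$ and the area of a plane tends to $4\pi$. The total is at most $\Lambda+2\pi<6\pi$. So the limit is one half-plane, which we rotate into $\{x_3=0\}$.

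The doubles therefore converge away from $0$ to this plane, with multiplicity one and locally in Hausdorff distance. By (A1) and Fubini we can choose $\rho\in(\frac94,\frac{11}4)$ such that, near the cylinder $\partial D_\rho\times[-1,1]$, the double is a single graph $u$ with
\[
\|u\|_{C^1}+\|\nabla^2u\|_{L^2(\partial D_\rho)}\to0 .
\]
The function $u$ is odd in $x_2$. The resulting curve is the whole intersection of the double with the boundary of $D_\rho\times[-1,1]$, so it separates. Cut along it. By (A4), extend the Cauchy data of $u$ to $D_\rho$, and also to $D_{7/2}\setminus D_\rho$ with zero outer data. Both extensions are odd and tend to zero in $C^1\cap W^{2,2}$. Their halves are the required graphs.
\end{proof}

The next lemma is a version of Simon's biharmonic comparison \cite{Si}. We will need a decay exponent greater than $1$.

\begin{lemma}\label{chart}
There are $\ep_0,C>0$ with the following property. If $\int_{\Si\cap B_{1/\ep_0}}|A|^2\le\ep_0$, then a part of the double, containing all of it in $B_{1/2}$, has a conformal parametrization $f:D_1\to\R^3$ with
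\[
f(0)=0,\qquad f(\bar z)=Rf(z),\qquad\tfrac12|z-z'|\le|f(z)-f(z')|\le2|z-z'|,
\]
and
\begin{equation}\label{decay}
E(r):=\int_{D_r}|\nabla^2f|^2\le C\big(r^{3/2}+\cE(\Si)-\la_g\big)\qquad(0<r\le1).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{cut} with a small $\eta$, and take $\ep_0\le\eta$. By \eqref{flat}, $\Si^-$ has genus $0$. By (A2), its double has a conformal parametrization $f:\C\to\R^3$ with conformal factor $1+O(\eta)$ and $\int|\nabla^2f|^2\le C\eta$. The half-turn induces an anticonformal involution of $\C$ with fixed points, which we may take to be conjugation.

On each disc, the mean of $Df$ is within $C\sqrt\eta$ of a linear isometric embedding. The Sobolev--Poincar\'e and Morrey inequalities then give the bi-Lipschitz bounds. In particular $f(D_1)\subset B_2$ lies in the original double.

Put $X=\cE(\Si)-\la_g$, and let $\ell$ be the mean of $Df$ on $D_r$. By Poincar\'e, Fubini and (A4), there is $\rho\in(r/2,r)$ such that the biharmonic map $w$ with the Cauchy data of $f$ on $\partial D_\rho$ satisfies
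\[
\|Dw-\ell\|^2_{L^\infty(D_\rho)}+\int_{D_\rho}|\nabla^2w|^2\le CE(r).
\]
Thus $w$ is a symmetric immersion and may replace $f$ on $D_\rho$. The definition of $\la_g$ gives $\cW(f|_{D_\rho})\le\cW(w)+2X$. Since $f$ is conformal and both metrics are $O(\sqrt\eta)$-close to the Euclidean one,
\[
\cW(f|_{D_\rho})\ge\tfrac14\int_{D_\rho}|\Delta f|^2-C\sqrt\eta E(r),\qquad
\cW(w)\le\tfrac14\int_{D_\rho}|\Delta w|^2+C\sqrt\eta E(r).
\]
Therefore
\[
\int_{D_\rho}|\nabla^2(f-w)|^2=\int_{D_\rho}\big(|\Delta f|^2-|\Delta w|^2\big)\le C\sqrt\eta E(r)+8X .
\]
Interior estimates for $w$ now give $E(\tau r)\le C(\tau^2+\sqrt\eta)E(r)+CX$ for $\tau\le\frac14$. Fix $\tau$ and then $\eta$ so that $C(\tau^2+\sqrt\eta)\le\tau^{3/2}$, and iterate.
\end{proof}

A surface in $\S^3$ bounded by $\mathcal C$ is \emph{balanced} if $\int_\Si(y_1,y_2)|A^\circ|^2=0$, where $y\in\R^4$ is the position. By Hersch's degree argument, every such surface of positive genus can be balanced by a conformal dilation with poles $\pm q\in\mathcal C$. These dilations preserve $\cE$ and $\theta$.

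\begin{prop}\label{dich}
Let $g\ge1$, and let $\Si_n$ be balanced surfaces of genus $g$ with $\cE(\Si_n)\to\la_g$. Along a subsequence the following hold.
\begin{enumerate}
\item[(i)] There is $\rho_0>0$ such that, for all $q\in\mathcal C$, Lemma \ref{chart} applies to $\Si_n$ after stereographic projection from $-q$ and dilation by $1/\rho_0$. We call this the chart model at $q$.
\item[(ii)] The functions $e^{i\theta_n}$ converge in $L^2(\mathcal C)$.
\item[(iii)] If their limit is constant, then $\la_g=e_g$. Moreover there are M\"obius maps $T_n$ such that $T_n\Si_n$ converges to a closed minimizer of genus $g$, as varifolds and as flat chains mod $2$, while $T_n\mathcal C$ shrinks to a point.
\end{enumerate}
\end{prop}

\begin{lemma}\label{sub}
If $h,h'\ge1$, then $\la_{h+h'}<\la_h+\la_{h'}$.
\end{lemma}

We prove these two statements together by induction. The proposition in genus $g$ uses the lemma for $h+h'=g$, which is vacuous when $g=1$. The lemma for $h+h'=g$ uses the proposition in genera below $g$.

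\begin{proof}[Proof of Proposition \ref{dich}]
(i) By \eqref{sph}, the measures $(1+|A|^2)\,d\mathrm{area}$ and $|A^\circ|^2\,d\mathrm{area}$ are bounded. Let $\alpha$ and $\mu$ be their limits. Fix $q\in\mathcal C$ and work in a line model with $q=0$.

Choose scales tending to zero so slowly that Lemma \ref{cut} applies with $\ep,\eta\to0$ and the inner parts carry, in the limit, the atoms $\alpha(\{q\})$ and $\mu(\{q\})$. We may assume that $\Si_n^-$ has a fixed genus $h$. Since
\[
\cE(\Si_n^-)+\cE(\Si_n^+)\to\la_g,
\]
Lemma \ref{sub} forces $h\in\{0,g\}$, and the piece of genus zero has $\cE\to0$. If $h=g$, then $\mu$ is a nonzero Dirac mass at $q$, contradicting the balancing. So $h=0$, and \eqref{flat} gives $\alpha(\{q\})=0$. Thus $\alpha$ has no atoms on $\mathcal C$, and (i) follows by compactness of $\mathcal C$.

(ii) In a chart, $N=\pm(0,-\sin\theta,\cos\theta)$ on the real axis and $|\nabla N|\le C|\nabla^2f|$. Cover $\mathcal C$ by $O(1/r)$ arcs of length comparable to $r$, and apply the trace inequality and \eqref{decay} to each. For any constant $c$ and small $r$ we get
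\begin{equation}\label{half}
[e^{i\theta_n}]^2_{H^{1/2}}\le\frac Cr\big(r^{3/2}+\cE(\Si_n)-\la_g\big)+\frac C{r^2}\|e^{i\theta_n}-c\|^2_{L^2}.
\end{equation}
Here the last term bounds the contribution to the Gagliardo integral of pairs of points at distance at least a fixed multiple of $r$. So $e^{i\theta_n}$ is bounded in $H^{1/2}$, and (ii) follows.

(iii) Take $c$ to be the limit in \eqref{half}. Letting $n\to\infty$ and then $r\to0$ gives $[e^{i\theta_n}]_{H^{1/2}}\to0$. Hence the harmonic extensions $\zeta_n:D_1\to\C$ of $e^{i\theta_n}$ satisfy
\[
\sup\big(1-|\zeta_n|+(1-|z|)|\nabla\zeta_n|\big)\to0,\qquad
\int_{D_1}\big(|\nabla\zeta_n|^2+(1-|z|)^2|\nabla^2\zeta_n|^2\big)\to0 .
\]
Let $F_n(z)$ be the radial projection to $\S^3$ of $(2z,-(1-|z|^2)\zeta_n(z))$. If $\zeta_n$ is frozen at its value at one point, this formula parametrizes a great hemisphere. Comparing $2$-jets at that point shows that $F_n$ is an immersion with
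\[
|A|\le C\big(|\nabla\zeta_n|+(1-|z|)|\nabla^2\zeta_n|\big).
\]
Its conormal is opposite to that of $\Si_n$. So $\Si_n\cup F_n$ is a closed $C^{1,1}$ surface of genus $g$ with Willmore energy $\la_g+4\pi+o(1)$. Thus $\la_g=e_g$, and these closed surfaces form a minimizing sequence.

By (A3), their M\"obius images converge to a closed minimizer, and the densities $|A^\circ|^2\,d\mathrm{area}$ converge in $L^1$. The minimizer is analytic and not a sphere, so $A^\circ\neq0$ almost everywhere on it. Since $\int_{F_n}|A^\circ|^2\to0$, the area of $T_nF_n$ tends to zero. Hence so does the radius of its boundary circle, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sub}]
If $\la_h=e_h$ and $\la_{h'}=e_{h'}$, the claim follows from $\la_{h+h'}\le e_{h+h'}<e_h+e_{h'}$. So suppose that $\la_h<e_h$.

\emph{Step 1: a fixed non-umbilic piece.} By Proposition \ref{dich}, a balanced minimizing sequence of genus $h$ has charts $f_n\rightharpoonup f$ in $W^{2,2}$ such that the angle of $f$ is nonconstant on $(-\frac14,\frac14)$. Choose $\rho\in(\frac34,1)$ such that, along a subsequence, $\nabla^2(f_n-f)$ is bounded in $L^2(\partial D_\rho)$. By (A4), the biharmonic maps $b_n$ with the Cauchy data of $f_n-f$ on $\partial D_\rho$ tend to zero in $C^1\cap W^{2,2}$.

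Replace $f_n$ on $D_\rho$ by $f+\omega b_n$, where $\omega$ is a radial cutoff equal to $0$ on $D_{1/2}$ and to $1$ near $\partial D_\rho$. By lower semicontinuity the sequence is still minimizing, and it now contains the fixed piece $f|_{D_{1/2}}$. Consequently $f$ minimizes among symmetric variations supported in $D_{1/2}$. By symmetry it is critical for all variations there, so it is smooth by (A3). At some boundary point $\theta'\ne0$, and there $A^\circ\ne0$.

\emph{Step 2: gluing.} We use the connected sum idea of Bauer and Kuwert \cite{BK}. The \emph{host} is the sequence of Step 1, and there are two cases for the \emph{guest}.
\begin{itemize}
\item If $\la_{h'}=e_{h'}$, the guest is a closed minimizer of genus $h'$. We glue at interior non-umbilic points, normalized by M\"obius maps to have $H=0$.
\item If $\la_{h'}<e_{h'}$, the guest is a sequence of genus $h'$ given by Step 1. We glue the doubles at boundary points where $\theta'\ne0$. All functions below are then odd in $x_2$.
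\end{itemize}
Near the chosen point, the host is a graph $P(x)+O(|x|^3)$. The guest, inverted at its chosen point, has an end $Q(x)/|x|^2+O(|x|^{-1})$. Here $P$ and $Q$ are nonzero harmonic quadratic forms, and in the second case both are multiples of $x_1x_2$. After a rotation in the first case, or the reflection $x_3\mapsto-x_3$ in the second, we have $\int_{\S^1}PQ>0$.

Fix $t>0$ and $\gamma\in(0,\frac12)$. Rescale the two graphs so that, as $\alpha\to0$, they are
\[
u=t\alpha P+O(\alpha^2),\qquad w=\alpha Q/|x|^2+O(\alpha^2)\qquad\text{in }C^2(\{\gamma\le|x|\le2\}).
\]
Let $\chi$ be a radial cutoff equal to $1$ on $D_1$ and to $0$ outside $D_2$, and put $\chi_\gamma=\chi(\cdot/\gamma)$. Join the guest to the host across this annulus by the graph of $\chi w+(1-\chi_\gamma)u$. The function $v=\Delta(Q/|x|^2)=-4Q/|x|^4$ is harmonic, and Green's formula gives
\[
\int v\,\Delta\big((1-\chi_\gamma)P\big)=-16\int_{\S^1}PQ .
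\]
A graph of size $O(\alpha)$ has energy $\frac14\int(\Delta\,\cdot\,)^2+o(\alpha^2)$. So the new energy, minus those of the host and the inverted guest, is at most
\[
\alpha^2\Big(C_0+C_1t^2\gamma^2-8t\int_{\S^1}PQ\Big)+o(\alpha^2),
\]
with $C_0,C_1$ independent of $t$ and $\gamma$. This is negative if we take $t$ large, then $\gamma$ small, then $\alpha$ small. The gain involves only the fixed pieces, so it is independent of $n$. In the second case we keep one half of the symmetric surface, and half of the gain. In both cases $\la_{h+h'}<\la_h+\la_{h'}$.
\end{proof}

\section{Lower bound estimates for convex curves}

The first estimate combines the Li--Yau identity \cite{LY} with the exterior cone of Ekholm, White and Wienholtz \cite{EWW}. For $p\notin\Ga$, let $K_p=\{p+t(x-p):x\in\Ga,\ t\ge1\}$.

\begin{lemma}\label{cone}
Let $\Si$ be a compact immersed surface bounded by a smooth convex planar curve $\Ga$. For $p\notin\Ga$ and $a>0$,
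\begin{equation}\label{coneineq}
|\sigma_{p,a}(\Si)|+|\sigma_{p,a}(K_p)|+\int_{\sigma_{p,a}(\Si)}H^2\le\cW(\Si)+4\pi ,
\end{equation}
where $H$ on the left is the mean curvature in $\S^3$. Moreover $|\sigma_{p,a}(K_p)|\le4\pi a^2/\dist(p,\Ga)^2$, and $|\Si\cap B_a(p)|\le(\cW(\Si)+4\pi)a^2$.
\end{lemma}

\begin{proof}
Let $r=|x-p|$ and $Z=2(x-p)/(a^2+r^2)$. Then $\operatorname{div}_\Si Z=4a^2(a^2+r^2)^{-2}+|Z^\perp|^2$. The spherical density $H^2\,d\mathrm{area}$ equals the Euclidean density $|\vec H+Z^\perp|^2\,d\mathrm{area}$. The first variation formula therefore gives
\begin{equation}\label{LY}
|\sigma_{p,a}(\Si)|+\int_{\sigma_{p,a}(\Si)}H^2=\cW(\Si)+\int_\Ga\langle Z,co\rangle .
\end{equation}
Let $d\ell$ be the length element of the radial projection of $\Ga$ to the unit sphere about $p$. Since $co$ is normal to $\Ga$,
\[
\int_\Ga\langle Z,co\rangle\le\int_\Ga\frac{2r^2}{a^2+r^2}\,d\ell,\qquad
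|\sigma_{p,a}(K_p)|=\int_\Ga\frac{2a^2}{a^2+r^2}\,d\ell .
\]
Almost every plane through $p$ meets $\Ga$ at most twice, so $\int d\ell\le2\pi$ by Crofton's formula. All three claims follow.
\end{proof}

\begin{remark}\label{emb}
Letting $a\to0$ in \eqref{coneineq} shows that a double point off $\Ga$ forces $\cW\ge4\pi$. The same follows from \eqref{LY} at a point of $\Ga$, where $\int d\ell\le\pi$.
\end{remark}

Let $M$ be as in Theorem \ref{local}, and let $U$ be one of the regions it bounds. Put $I(\psi)=\int_M\psi\,\mathcal L\psi$. Let $V$ be the span of the eigenfunctions of $\mathcal L$ with nonpositive eigenvalue. Extend an orthonormal basis of $V$ to smooth functions $\phi_j$ on $\S^3$, and set
\[
\mathbf m(E)=\Big(\int_E\phi_j-\int_U\phi_j\Big)_j .
\]
The next lemma is a form of White's minimax property \cite{Wh}. We prove it by the selection method of \cite{CL,AFM}.

\begin{lemma}\label{minimax}
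If $E\subset\S^3$ has finite perimeter, $\mathbf m(E)=0$, and $|E\triangle U|$ is positive and sufficiently small, then $\operatorname{Per}(E)>|M|$.
\end{lemma}

\begin{proof}
Let $F(E)=\operatorname{Per}(E)+\kappa|\mathbf m(E)|^2$. If $\partial E$ is the normal graph of a $C^1$-small function $\psi$ over $M$, then
\[
F(E)=|M|+\tfrac12I(\psi)+\kappa\|\Pi_V\psi\|_{L^2}^2+o(\|\psi\|_{H^1}^2),
\]
where $\Pi_V$ is the orthogonal projection onto $V$. Fix $\kappa$ large. Then $F(E)>|M|$ for all such $\psi\ne0$.

Suppose that $F(E_j)\le|M|$ and $0<\ep_j:=|E_j\triangle U|\to0$. The divergence theorem, applied to an extension of the normal of $M$, gives $\operatorname{Per}(G)\ge|M|-C_0|G\triangle U|$ for all $G$. Let $G_j$ minimize
\[
F(G)+2C_0\big||G\triangle U|-\ep_j\big| .
\]
Comparison with $E_j$ gives $F(G_j)\le|M|$ and $0<|G_j\triangle U|\le2\ep_j$. The sets $G_j$ minimize perimeter up to an error bounded by a fixed multiple of the volume changed. By the regularity theory for such sets \cite[Part III]{Ma}, their boundaries are normal graphs over $M$ that converge to $M$ in $C^1$. This contradicts the first paragraph.
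\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We combine M\"obius maps with normal deformations, in the spirit of the canonical family of \cite{MN}. The normal deformations are cut off near $o$, so that they move neither the cone nor the crease along $\Ga_n$.

Let $V_-\subset V$ be the span of the eigenfunctions with eigenvalue below $-2$. Points have zero $H^1$ capacity. So there is a space $V'$ of smooth functions vanishing near $o$ that is arbitrarily $H^1$-close to $V_-$ and has the same dimension. For some $\eta>0$ it satisfies
\begin{equation}\label{neg}
I(\psi)\le-(2+4\eta)\|\psi\|^2_{L^2}\qquad(\psi\in V').
\end{equation}
Extend the fields $\psi N$, linearly in $\psi\in V'$, to smooth fields $Y_\psi$ vanishing on a fixed neighbourhood of $o$. Let $\Phi_\psi$ be the time-one flow of $Y_\psi$.

By nondegeneracy, there is a space $V''$ of conformal Killing fields whose normal components parametrize $V\ominus V_-$ isomorphically. Write $T_\xi=\exp\xi$ for $\xi\in V''$. The map
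\[
(\psi,\xi)\mapsto\mathbf m(\Phi_\psi T_\xi U)
\]
has invertible differential at $0$. So it has nonzero degree on a small ball $\mathcal B\subset V'\times V''$.

Write $T_\xi\circ\sigma=O\circ\sigma_{p,a}$, where the rotation $O$, the point $p$ and the scale $a$ depend continuously on $\xi$. Let $K_{n,p}$ be the exterior cone over $\Ga_n$, and put
\[
S_{n,\xi}=T_\xi\sigma(\Si_n\cup K_{n,p}).
\]
The conical part shrinks to $T_\xi o$, and its area tends to zero by Lemma \ref{cone}. So $S_{n,\xi}$ is a cycle mod $2$ that converges to $T_\xi M$, as varifolds and in the flat norm, uniformly in $\xi$. It bounds a set $U_{n,\xi}$, continuous in $\xi$ in $L^1$, that converges uniformly to $T_\xi U$. By degree theory, for large $n$ there is $(\psi,\xi)\in\mathcal B$ with $\mathbf m(\Phi_\psi U_{n,\xi})=0$. Write $S=S_{n,\xi}$. Lemma \ref{minimax} gives
\begin{equation}\label{low}
|M|\le\operatorname{Per}(\Phi_\psi U_{n,\xi})\le|\Phi_\psi S| .
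\end{equation}

We now expand the last area. Let $S'=T_\xi\sigma(\Si_n)$. Since $Y_\psi$ vanishes near the conical part, the first variation is
\[
-2\int_{S'}\langle\vec H,Y_\psi\rangle\le\int_{S'}H^2+\int_S|Y_\psi|^2 .
\]
The second derivative of the area along the flow is the integral of a continuous function on the Grassmann bundle. For $M$ at time zero it equals $I(\psi)$. So, if $\mathcal B$ is small and $n$ is large, varifold convergence and \eqref{neg} give
\[
|\Phi_\psi S|\le|S|+\int_{S'}H^2+(1+\eta)\|\psi\|_{L^2}^2+\tfrac12I(\psi)\le|S|+\int_{S'}H^2-\eta\|\psi\|^2_{L^2}.
\]
With \eqref{low} and \eqref{coneineq}, this yields $|M|\le\cW(\Si_n)+4\pi-\eta\|\psi\|_{L^2}^2$.

Suppose that $\cW(\Si_n)=|M|-4\pi$. Then $\psi=0$ and equality holds throughout \eqref{low}. By Lemma \ref{minimax}, $U_{n,\xi}=U$, and also $|S|=|M|$. Hence $M$ contains an open piece of a geodesic cone. A minimal cone in $\S^3$ is totally geodesic, whereas $M$ has isolated umbilics. This contradiction proves the strict inequality.
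\end{proof}

\section{Boundary data admitting no minimizers}

Let $N'$ be the horizontal component of $N$, and let $d=\dist(\cdot,\S^1)$. For $\Si\in\cF_g(\S^1)$ define
\[
\cQ(\Si)=\int_{\Si\cap B_2}\big(d\,|A|^2+|A||N'|+|N'|^2\big).
\]
This quantity bounds the effect of deforming the circle within its plane.

\begin{lemma}\label{straight}
Let $\Ga$ have length $2\pi$ and $|k-1|\le\delta$, with $\delta$ small. After an isometry of $\Ga$, there is a diffeomorphism $\Psi$ of $\R^3$ with $\Psi(\S^1)=\Ga$, $\|\Psi-\mathrm{id}\|_{C^2}\le C\delta$, and
\[
|\cW(\Psi\Si)-\cW(\Si)|\le C\delta\,\cQ(\Si)\qquad\text{for all }\Si\in\cF_g(\S^1).
\]
\end{lemma}

\begin{proof}
Parametrize $\Ga$ by arc length as $e^{is}+h(s)$, with $\|h\|_{C^2}\le C\delta$. Let $\varrho$ be a mollifier, and let $\chi\in C_c^\infty(-\frac12,\frac12)$ equal $1$ near $0$. In cylindrical coordinates, let $\Psi-\mathrm{id}$ be the horizontal field
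\[
\chi(r-1)\chi(x_3)\Big(h(s)-i(r-1)\int h'(s+(r-1)t)\varrho(t)\,dt\Big).
\]
It is supported in $B_2$. Integrating by parts in $t$ bounds its $C^2$ norm by $C\|h\|_{C^2}$. Along $\S^1$ the differential $D\Psi$ is a rotation, so $|D\Psi^TD\Psi-\mathrm{Id}|\le C\delta d$.

The new normal is proportional to $D\Psi^{-T}N$, and its horizontal part is $O(|N'|)$. Since $D^2\Psi$ takes horizontal values, the metric of $\Si$ changes by a relative error $O(\delta d)$, and $A$ changes by $O(\delta d|A|+\delta|N'|)$. Integrating gives the claim.
\end{proof}

\begin{prop}\label{stab}
Assume $(K_g)$. Let $\Si_n\in\cF_g(\S^1)$ satisfy $\cW(\Si_n)\to\la_g$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] There are $p_n,a_n$ with $\dist(p_n,\S^1)/a_n\to\infty$ such that $\sigma_{p_n,a_n}(\Si_n)$ converges, as varifolds and as flat chains mod $2$, to a nondegenerate minimal surface of genus $g$ and area $\beta_g$.
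\item[(b)] $\cW(\Si_n)>\la_g$ and $\cQ(\Si_n)\le C(\cW(\Si_n)-\la_g)$, with $C$ independent of $n$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{GB}, $\cW(\Si_n)-\la_g=X_n+\gamma_n$, where
\[
X_n=\cE(\Si_n)-\la_g\ge0,\qquad\gamma_n=\int_{\S^1}(1-\cos\theta_n)\ge0 .
\]
Both tend to zero. Balance $\sigma(\Si_n)$ and apply Proposition \ref{dich}.

\emph{The limit angle is constant.} By Proposition \ref{dich}(iii) and $(K_g)$, M\"obius images of $\Si_n$ converge to a nondegenerate minimal surface of area $\beta_g$. After discarding convergent isometries of $\S^3$, we may write these images as $\sigma_{p_n,a_n}(\Si_n)$. Their boundaries shrink to a point. If that point were not $o$, the boundary term in \eqref{LY} would tend to zero. This would give $\beta_g\le\la_g$, which is false. So (a) holds.

\emph{The limit angle is nonconstant.} We drop the index $n$. Let $c=(0,-1,0)$ and
\[
J(y)=c+2\frac{y-c}{|y-c|^2},
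\]
which maps $L$ to $\S^1$ and $\infty$ to $c$. Up to an isometry preserving $\S^1$, we have $\Si=J(s^{-1}\tilde\Si)$ with $0<s\le1/\rho_0$. Here $\tilde\Si$ is the balanced surface in the chart model at one pole of the balancing dilation. Let $f$ be its chart and $\tilde\theta$ its angle. Since the limit angle is nonconstant,
\begin{equation}\label{gain}
\gamma=\int_\R\frac{2s}{s^2+x^2}\big(1-\cos\tilde\theta(x)\big)\,dx\ge\frac sC>0 .
\end{equation}
In particular $\cW(\Si)>\la_g$ and $s\to0$.

The part of $\tilde\Si$ not covered by $f$ lies outside $B_{1/2}$, so its image lies in $B_{Cs}(c)$. There $d\le Cs$, and the area is at most $Cs^2$ by Lemma \ref{cone}. Since $\int_\Si|A|^2\le C$, this part contributes at most $Cs$ to $\cQ$.

The remaining part is parametrized by $J\circ y$ on half of $D_{1/s}$, where $y(z)=f(sz)/s$. Put
\[
\langle z\rangle=1+|z|,\qquad u=y_3,\qquad\tau=|\nabla u|+\frac{|u|}{\langle z\rangle}.
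\]
Where $J(y)\in B_2$, the distance $|y-c|$ is comparable to $\langle z\rangle$. So the conformal factor of $J$ is comparable to $\langle z\rangle^{-2}$, and $d\le C\langle z\rangle^{-1}$. The normal $N_y$ of $y$ satisfies
\[
|N_y'|+\frac{|\langle N_y,y-c\rangle|}{|y-c|}\le C\tau .
\]
By the transformation rules for an inversion, the image satisfies
\[
|N'|\le C\tau,\qquad|A|\le C\langle z\rangle^2\Big(|\nabla^2y|+\frac\tau{\langle z\rangle}\Big).
\]
Hence
\begin{equation}\label{Q}
\cQ(\Si)\le Cs+C\int_{D_{1/s}}\Big(\frac{|\nabla^2y|^2}{\langle z\rangle}+\frac{\tau^2}{\langle z\rangle^3}\Big).
\end{equation}

The function $u$ is odd, so $\int_{\partial D_r}u^2\le r^2\int_{\partial D_r}|\nabla u|^2$. Apply Hardy's inequality to $\nabla u$ along rays, and Poincar\'e's inequality on $D_1$. This gives
\[
\int_{D_{1/s}}\frac{\tau^2}{\langle z\rangle^3}\le C\int_{D_{1/s}}\frac{|\nabla u|^2}{\langle z\rangle^3}\le C\int_{D_{1/s}}\frac{|\nabla^2u|^2}{\langle z\rangle}+C\int_{-1}^1|\nabla u(x,0)|^2\,dx .
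\]
On the real axis $|\nabla u|^2\le4\sin^2\theta\le8(1-\cos\theta)$, so the last integral is at most $C\gamma$. Finally, \eqref{decay} and a dyadic decomposition give
\[
\int_{D_{1/s}}\frac{|\nabla^2y|^2}{\langle z\rangle}\le C\sum_{1\le2^j\le2/s}2^{-j}\big((2^js)^{3/2}+X\big)\le C(s+X).
\]
Inserting these bounds into \eqref{Q} and using \eqref{gain}, we obtain
\[
\cQ(\Si)\le C(s+X+\gamma)\le C(X+\gamma),
\]
which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{inf}, $m_g(\Ga)\le\la_g=m_g(\S^1)$. So it suffices to prove that $\cW>\la_g$ on $\cF_g(\Ga)$. If no $\delta_g$ works, then after scaling there are curves $\Ga_n$ of length $2\pi$ with $|k-1|\le\delta_n\to0$, and surfaces $\Si_n\in\cF_g(\Ga_n)$ with
\begin{equation}\label{absurd}
\cW(\Si_n)\le\la_g .
\end{equation}
Let $\Psi_n$ be given by Lemma \ref{straight}, and put $\Si_n'=\Psi_n^{-1}\Si_n\in\cF_g(\S^1)$. By \eqref{GB} and Lemma \ref{cone}, $\cQ(\Si_n')\le C(1+\cW(\Si_n'))$. So Lemma \ref{straight} gives $\cW(\Si_n')\to\la_g$, and Proposition \ref{stab} applies to $\Si'_n$.

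In case (b), for large $n$,
\[
\cW(\Si_n)-\la_g\ge\cW(\Si_n')-\la_g-C\delta_n\cQ(\Si_n')\ge(1-C\delta_n)\big(\cW(\Si_n')-\la_g\big)>0 .
\]
This contradicts \eqref{absurd}.

In case (a), let $M$ be the limit, and put
\[
\Xi_n(y)=\frac{\Psi_n(p_n+a_ny)-\Psi_n(p_n)}{a_n}.
\]
Then $\Xi_n(0)=0$ and $|D\Xi_n-\mathrm{Id}|\le C\delta_n$. So the maps $\sigma\Xi_n\sigma^{-1}$ are $(1+C\delta_n)$-bi-Lipschitz on $\S^3$. They converge to the identity uniformly, and in $C^1$ away from $o$. Therefore the surfaces
\[
\frac{\Si_n-\Psi_n(p_n)}{a_n}=\Xi_n\Big(\frac{\Si_n'-p_n}{a_n}\Big)
\]
satisfy the convergence hypotheses of Theorem \ref{local}, with the same $M$. Their boundaries are convex planar curves whose distance from $0$ tends to infinity. Hence $\cW(\Si_n)>\beta_g-4\pi\ge\la_g$ for large $n$, which again contradicts \eqref{absurd}.
\end{proof}

\appendix
\section{Useful results}

\noindent\textbf{(A1) Graphical decomposition} (\cite[Lemma 2.1]{Si}; see \cite[Section 2]{KS} for immersions). Suppose that a properly immersed surface without boundary in $B_\rho$ has area at most $\Lambda\rho^2$ and $\int|A|^2\le\ep^2$, with $\ep\le\ep(\Lambda)$. After removing discs of total diameter at most $C\ep^{1/2}\rho$, its part in $B_{\rho/2}$ consists of boundedly many graphs over planes. Their gradients tend to zero uniformly as $\ep\to0$.

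\medskip\noindent\textbf{(A2) Conformal parametrization} (\cite{MS}, \cite[Section 6]{KS}). Suppose that an immersed copy of $\R^2$ in $\R^3$ is a single plane outside a compact set and has $\int|A|^2\le\eta$, with $\eta$ small. Then it has a conformal parametrization $f:\C\to\R^3$ with metric $e^{2u}|dz|^2$ and $\|u\|_{L^\infty}+\|\nabla u\|_{L^2}\le C\eta$. In particular $\int|\nabla^2f|^2\le C\eta$.

\medskip\noindent\textbf{(A3) Closed minimizers.} The infimum $\beta_g<8\pi$ is attained by an embedded surface, and $e_{h+h'}<e_h+e_{h'}$ for $h,h'\ge1$ \cite{Si,Ku,BK}. Conformal $W^{2,2}$ immersions with conformal factor bounded above and below that are critical for $\cW$ are real analytic \cite{Ri}.

By \cite[Theorems 4.1 and 5.1]{KS}, a minimizing sequence of genus $g\ge1$ has, after M\"obius maps, precompact conformal classes and uniformly bounded conformal factors. After reparametrization, a subsequence therefore converges weakly in $W^{2,2}$ and weakly$^*$ in $W^{1,\infty}$ to a minimizer. In particular it converges as varifolds and as flat chains. Since the energies converge, $A^\circ$ converges strongly in $L^2$.

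\medskip\noindent\textbf{(A4) Biharmonic extension.} Cauchy data in $H^2\times H^1$ on a circle have a unique biharmonic extension to the disc. The same holds on an annulus, with zero data on the other circle. By Fourier series, the extension is bounded in $H^{5/2}$, which embeds compactly in $C^1\cap W^{2,2}$. It commutes with reflections of the domain.

\end{document}
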